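\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\vac}{\mathbf 1}
\newcommand{\gp}{g(V)_{\ge 0}}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\title{On the commutator formula and the Jacobi identity
for intertwining operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Lepowsky, Li and Zhang determined the vertex operator algebras
for which the commutator formula can replace the Jacobi identity in the
definition of an intertwining operator. We give a short proof of their
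theorem directly from the axioms. Its main step consists of two
applications of the commutator formula, and no auxiliary module is
constructed. The logarithmic case needs no separate argument.
\end{abstract}

\section{Introduction}

Intertwining operators are the starting point of the Huang--Lepowsky
tensor product theory for modules for a vertex operator algebra $V$
\cite{HL1}, \cite{HL3}. Their main axiom is the Jacobi identity, and one
residue of this identity is the commutator formula. An operator required
to satisfy only the commutator formula, together with the remaining
axioms, is called a quasi-intertwining operator. Huang, Lepowsky, Li and
Zhang introduced this notion in \cite{HLLZ}, where they showed that the
gap between the two notions is what the compatibility condition of
tensor product theory detects.

Their main theorem (\cite{HLLZ}, Theorem 4.6) says when there is a gap.
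Let $\gp V$ be the span of the vectors $u_nv$ with $u,v\in V$ and
$n\ge0$. If $\gp V=V$, as happens when the central charge is nonzero,
then every quasi-intertwining operator among weak $V$-modules is an
intertwining operator, and every linear map of weak modules commuting
with the nonnegative modes is a homomorphism. If $\gp V\ne V$ and
$\dim V>1$, both statements are false. Our purpose is to give a simpler
proof of this theorem, including its logarithmic version.

The proof in \cite{HLLZ}, which is the only earlier one known to us,
regards a quasi-intertwining operator of type $\binom{W_3}{W_1\,W_2}$ as
a map from $W_1$ to a space $\mathcal H(W_2,W_3)$ of generalized
intertwining operators. It then invokes Li's theorems that this space is
a weak $V$-module and that homomorphisms into it correspond to
intertwining operators (\cite{Li}, Theorems 4.6 and 4.7; see also
\cite{Lib}). It also uses a formula expressing products of modes through
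iterates, the fact that $\gp V$ is an ideal, annihilating ideals, and
transposes of intertwining operators. For logarithmic operators, Li's
construction has to be extended. We use none of these results. We assume
only the definitions and the formal delta-function calculus, as in
\cite{FHL} and \cite{LL}.

In Section 2 we recall the definitions and prove three elementary
lemmas; the first two are standard facts about weak associativity. In
Section 3 we treat homomorphisms and counterexamples. These arguments
are shortened forms of those in \cite{HLLZ}, and the idea of working
with the vectors $u_nw$, $n\ge0$, comes from that paper. The new step,
which replaces Li's theorems, is the proof of Proposition \ref{key} in
Section 4. The theorem follows at once.

The idea of this step is as follows. The commutator formula is assumed
for \emph{every} element of $V$, so it holds for the coefficients of an
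iterate $Y(v,z)u$. In each of the three modules, weak associativity
turns the vertex operator of this iterate into a product of those of $v$
and $u$. A second use of the commutator formula moves $u$ onto the
vector $w\in W_1$. What remains is weak associativity of the given
operator for $v$ and the vectors $u_nw$, $n\ge0$, and this yields the
Jacobi identity on these vectors.

\section{Quasi-intertwining operators and weak associativity}

We fix a vertex operator algebra $(V,Y,\vac,\omega)$. A \emph{weak
$V$-module} is a module for the underlying vertex algebra, and we write
$Y(v,x)=\sum_n v_nx^{-n-1}$ on every such module. The letters
$s,t,x,y,z$ are commuting formal variables. Powers of a sum are expanded
in nonnegative powers of all summands but the first. A series is
\emph{regular in $t$} if it has no negative powers of $t$. We use freely
the identity
$x^{-1}\delta\bigl(\frac{t-z}{x}\bigr)=t^{-1}\delta\bigl(\frac{x+z}{t}\bigr)$.

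Let $W_1,W_2,W_3$ be weak $V$-modules, and let $W_3\{x\}$ be the space
of formal series in complex powers of $x$. A linear map
$\Y:W_1\otimes W_2\to W_3\{x\}$, $w\otimes w'\mapsto\Y(w,x)w'$, is
\emph{lower truncated} if in each series $\Y(w,x)w'$ the real parts of
the exponents are bounded below. For such a map and for $v\in V$,
$w\in W_1$, $w'\in W_2$, put
\begin{align*}
J(v,w,w')={}&z^{-1}\delta\Bigl(\frac{t-x}{z}\Bigr)Y(v,t)\Y(w,x)w'
-z^{-1}\delta\Bigl(\frac{x-t}{-z}\Bigr)\Y(w,x)Y(v,t)w'\\
&-x^{-1}\delta\Bigl(\frac{t-z}{x}\Bigr)\Y(Y(v,z)w,x)w'.
\end{align*}
The \emph{Jacobi identity} is $J=0$, and the \emph{commutator formula}
is $\Res_zJ=0$, in each case for all $v,w,w'$.

\begin{defi}[\cite{HLLZ}]
A \emph{quasi-intertwining operator of type $\binom{W_3}{W_1\,W_2}$} is
a lower truncated map $\Y$ that satisfies the commutator formula and
$\Y(L(-1)w,x)=\frac{d}{dx}\Y(w,x)$. It is an \emph{intertwining
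operator} if it satisfies the Jacobi identity. The \emph{logarithmic}
versions (cf.\ \cite{Mi}) take values in $W_3\{x\}[\log x]$ and satisfy
the same axioms, with lower truncation imposed on the coefficient of
each power of $\log x$.
\end{defi}

Let $\Y$ be lower truncated and satisfy the commutator formula. Let
$P(t)$ be a polynomial, whose coefficients may be polynomials in $x$ and
$z$. Taking the residue of the commutator formula for $a\in V$ against
$P(t)$ gives
\begin{equation}\label{comm}
\begin{split}
\Res_tP(t)Y(a,t)\Y(w,x)w'={}&\Res_tP(t)\Y(w,x)Y(a,t)w'\\
&+\Res_yP(x+y)\Y(Y(a,y)w,x)w'.
\end{split}
\end{equation}
In particular, if $l\ge0$ and $t^lY(a,t)w'$ is regular in $t$, then for
$j,n\ge0$,
\begin{equation}\label{move}
\Res_t t^{l+j}(t-x)^nY(a,t)\Y(w,x)w'
=\Res_y(x+y)^{l+j}y^n\,\Y(Y(a,y)w,x)w'.
\end{equation}

The first lemma is the usual weak associativity (cf.\ \cite{LL}), with a
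polynomial in place of a power of the variable.

\begin{lem}\label{assoc}
Let $W$ be a weak $V$-module, $u,v\in V$, $m\in W\{x\}$ and
$q(t)\in\C[x,t]$. If $q(t)Y(v,t)m$ is regular in $t$, then
\[
q(z+t)\,Y(Y(v,z)u,t)m=q(z+t)\,Y(v,z+t)Y(u,t)m.
\]
\end{lem}

\begin{proof}
The Jacobi identity of $W$, applied to each coefficient of $m$, reads
\begin{multline*}
s^{-1}\delta\Bigl(\frac{z+t}{s}\Bigr)Y(v,s)Y(u,t)m
-z^{-1}\delta\Bigl(\frac{t-s}{-z}\Bigr)Y(u,t)Y(v,s)m\\
=s^{-1}\delta\Bigl(\frac{t+z}{s}\Bigr)Y(Y(v,z)u,t)m.
\end{multline*}
Multiply by $q(s)$ and take $\Res_s$. The second term becomes regular in
$s$ and so drops out.
\end{proof}

The second is the standard fact that weak associativity and the
commutator formula give the Jacobi identity. We need it for one triple
of vectors at a time.

\begin{lem}\label{jac}
Let $\Y$ be lower truncated and satisfy the commutator formula. Fix
$v\in V$, $w'\in W_2$ and $l\ge0$ such that $t^lY(v,t)w'$ is regular in
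$t$, and define a linear map $E(z)$ on $W_1$ by
\begin{equation}\label{E}
E(z)w=(z+x)^l\bigl(Y(v,z+x)\Y(w,x)w'-\Y(Y(v,z)w,x)w'\bigr).
\end{equation}
Then $J(v,w,w')=0$ if and only if $E(z)w=0$.
\end{lem}

\begin{proof}
Write $J=J(v,w,w')$. As in the preceding proof, $\Res_tt^lJ=E(z)w$,
which gives one implication. Each delta function in $J$ is killed by
$t-x-z$, so $(t-x-z)J=0$. Hence for $k\ge0$,
\[
\Res_zz^kJ=(t-x)^k\Res_zJ=0,\qquad \Res_tt^{l+k}J=(z+x)^kE(z)w.
\]
If $E(z)w=0$, it follows that $t^lJ\in W_3\{x\}[[z,t]]$. Since $t-x-z$
is a unit of $\C[x,x^{-1}][[z,t]]$, we get $J=0$.
\end{proof}

The third lemma extracts individual modes from a family of residues.

\begin{lem}\label{pole}
Let $W$ be a weak $V$-module, $u\in V$ and $w\in W$. Let
$A(y)=\sum_{k\ge0}A_ky^k$, where the $A_k$ are linear maps from $W$ to a
vector space and $\ker A_0\subset\ker A_k$ for all $k$. If
$\Res_yy^nA(y)Y(u,y)w=0$ for all $n\ge0$, then $A_0u_nw=0$ for all
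$n\ge0$.
\end{lem}

\begin{proof}
The residue is $\sum_{k\ge0}A_ku_{n+k}w$, and $u_nw=0$ for large $n$.
Use descending induction on $n$.
\end{proof}

\section{$\gp$-homomorphisms and counterexamples}

For a weak $V$-module $W$, let $\gp W$ be the span of all $u_nw$ with
$u\in V$, $w\in W$ and $n\ge0$. A \emph{$\gp$-homomorphism} is a linear
map of weak modules commuting with all $u_n$, $n\ge0$. (The notation
comes from the Lie algebra of nonnegative modes, which we do not
otherwise need.) The three results of this section correspond to
Propositions 3.6 and 3.9 and the counterexample in Theorem 4.6 of
\cite{HLLZ}.

\begin{prop}\label{span}
If $\vac\in\gp V$, then $\gp W=W$ for every weak $V$-module $W$.
\end{prop}

\begin{proof}
Let $f$ be a linear functional on $W$ vanishing on $\gp W$, and let
$u,v\in V$, $w\in W$. Apply \eqref{move} to the vertex operator map of
$W$, with $a=u$, $j=0$ and $l$ large. The left side has coefficients in
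$\gp W$, so
\[
\Res_yy^n(x+y)^lf\bigl(Y(Y(u,y)v,x)w\bigr)=0\qquad(n\ge0).
\]
By Lemma \ref{pole}, $f(Y(u_nv,x)w)=0$ for $n\ge0$. Since $\vac$ is a
sum of vectors of the form $u_nv$, $n\ge0$, we get $f(w)=0$. Thus $f=0$.
\end{proof}

The next proof is also a model for the one in Section 4.

\begin{prop}\label{hom}
Let $\theta:W_1\to W_2$ be a $\gp$-homomorphism and let $v\in V$. Then
$D(z)=Y(v,z)\theta-\theta Y(v,z)$ vanishes on $\gp W_1$.
\end{prop}

\begin{proof}
Let $u\in V$, $w\in W_1$ and $n\ge0$. Choose $l\ge0$ such that
$y^lY(v,y)$ is regular on $w$ and on $\theta w$. Each coefficient of
$\Res_yy^n(z+y)^lY(Y(v,z)u,y)$ is a finite sum of nonnegative modes, and
so commutes with $\theta$. By Lemma \ref{assoc} for $w$ and for
$\theta w$,
\[
\Res_yy^n(z+y)^l\,\theta Y(v,z+y)Y(u,y)w
=\Res_yy^n(z+y)^l\,Y(v,z+y)Y(u,y)\theta w.
\]
Only nonnegative modes of $u$ contribute on the right, so we may move
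$\theta$ past $Y(u,y)$. This gives
$\Res_yy^n(z+y)^lD(z+y)Y(u,y)w=0$. Since
$D(z+y)=e^{y\,\partial/\partial z}D(z)$ vanishes wherever $D(z)$ does,
Lemma \ref{pole} gives $D(z)u_nw=0$ for all $n\ge0$.
\end{proof}

\begin{prop}\label{example}
Suppose that $\dim V>1$. Let $f$ be a nonzero linear functional on a
weak $V$-module $W$ that vanishes on $\gp W$. For $w\in W$ and $b\in V$,
put
\[
\theta(w)=f(w)\vac,\qquad \Y(w,x)b=f(w)b.
\]
Then $\theta$ is a $\gp$-homomorphism but not a $V$-homomorphism, and
$\Y$ is a quasi-intertwining operator of type $\binom{V}{W\,V}$ but not
an intertwining operator.
\end{prop}

\begin{proof}
For $n\ge0$ we have $f(u_nw)=0$ and $u_n\vac=0$, so
$\theta(u_nw)=0=u_n\theta(w)$. The commutator formula for $\Y$ reads
$0=0$, because $\Y(w,x)$ is a scalar and $\Y(u_nw,x)=0$ for $n\ge0$. So
does the derivative property, because $L(-1)=\omega_0$.

Choose $w$ with $f(w)=1$ and $v\notin\C\vac$. Then
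\[
v_{-1}\theta(w)-\theta(v_{-1}w)=v-f(v_{-1}w)\vac\ne0.
\]
This vector is also the coefficient of $z^0x^0$ in \eqref{E} for
$w'=\vac$ and $l=0$. By Lemma \ref{jac}, the Jacobi identity fails.
\end{proof}

\section{From the commutator formula to the Jacobi identity}

We now come to the main step. The $L(-1)$-derivative property plays no
part in it.

\begin{prop}\label{key}
Let $\Y:W_1\otimes W_2\to W_3\{x\}$ be lower truncated and satisfy the
commutator formula. Then $J(V,\gp W_1,W_2)=0$.
\end{prop}

\begin{proof}
Fix $u,v\in V$, $w\in W_1$ and $w'\in W_2$. Choose $l\ge0$ such that
$u_j$ and $v_j$ kill both $w$ and $w'$ for $j\ge l$, and let $E(z)$ be
as in \eqref{E}. For $n\ge0$ put
\[
\xi=\Y(w,x)w',\qquad p(t)=t^l(t-x)^n,\qquad q(t)=t^l(t-x)^l.
\]
The three series
\begin{equation}\label{regular}
t^lY(v,t)w,\qquad q(t)Y(v,t)w',\qquad q(t)Y(v,t)\xi
\end{equation}
are regular in $t$. For the first two this is the choice of $l$. For the
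third, use \eqref{move} with $a=v$ and with $l$ in place of $n$; the
right side is zero for all $j\ge0$.

First we apply the commutator formula \eqref{comm} to $a=Y(v,z)u$,
coefficientwise in $z$, with $P(t)=p(t)q(z+t)$. Note that
\[
P(x+y)=y^n(x+y)^l(z+y)^l(z+y+x)^l.
\]
By \eqref{regular}, Lemma \ref{assoc} lets us replace the iterate by a
product in each of the three terms. The term with $Y(a,t)w'$ then
vanishes, since
\[
P(t)Y(Y(v,z)u,t)w'=q(z+t)Y(v,z+t)\,p(t)Y(u,t)w'
\]
is regular in $t$. The other two terms give
\begin{equation}\label{first}
\Res_tP(t)Y(v,z+t)Y(u,t)\xi
=\Res_yP(x+y)\,\Y\bigl(Y(v,z+y)Y(u,y)w,x\bigr)w'.
\end{equation}

Next we apply the commutator formula to $a=u$. Write
$q(z+t)Y(v,z+t)=\sum_{j\ge0}B_jt^j$. The left side of \eqref{first} is
$\sum_jB_j\Res_tt^jp(t)Y(u,t)\xi$, so \eqref{move} gives
\begin{equation}\label{second}
\Res_tP(t)Y(v,z+t)Y(u,t)\xi
=\Res_yP(x+y)\,Y(v,z+y+x)\Y\bigl(Y(u,y)w,x\bigr)w'.
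\end{equation}
The sums over $j$ are finite in each power of $x$. Indeed, the $B_j$ are
polynomials of degree at most $l$ in $x$, and the residue in $y$
involves only the finitely many lower truncated series $\Y(u_iw,x)w'$
with $n\le i<l$.

Subtracting \eqref{first} from \eqref{second}, we obtain
\[
\Res_yy^n(x+y)^l(z+y)^lE(z+y)Y(u,y)w=0\qquad(n\ge0).
\]
Since $E(z+y)=e^{y\,\partial/\partial z}E(z)$ vanishes wherever $E(z)$
does, Lemma \ref{pole} gives $E(z)u_nw=0$ for all $n\ge0$. By Lemma
\ref{jac}, $J(v,u_nw,w')=0$.
\end{proof}

Collecting these results, we obtain Theorem 4.6 of \cite{HLLZ}, together
with its logarithmic extension (\cite{HLLZ}, Remark 4.9).

\begin{thm}\label{main}
Let $V$ be a vertex operator algebra.
\begin{enumerate}
\item[(a)] If $\gp V=V$, then every $\gp$-homomorphism of weak
$V$-modules is a $V$-homomorphism, and every (logarithmic)
quasi-intertwining operator among weak $V$-modules is a (logarithmic)
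intertwining operator.
\item[(b)] If $\gp V\ne V$ and $\dim V>1$, then there is a
$\gp$-homomorphism $V\to V$ that is not a $V$-homomorphism, and there is
a quasi-intertwining operator of type $\binom{V}{V\,V}$ that is not an
intertwining operator.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Proposition \ref{span}, $\gp W_1=W_1$ for every weak module
$W_1$. Now apply Propositions \ref{hom} and \ref{key}. For a logarithmic
operator, the commutator formula and the Jacobi identity each hold if
and only if they hold for the coefficient of every power of $\log x$,
and Proposition \ref{key} applies to each coefficient.

(b) Take $W=V$ in Proposition \ref{example}. The resulting operator is
also a counterexample in the logarithmic setting.
\end{proof}

\begin{coro}[\cite{HLLZ}, Corollary 4.8]
The conclusions of Theorem \ref{main}(a) hold whenever the central
charge $c$ of $V$ is nonzero.
\end{coro}

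\begin{proof}
We have $\vac=(2/c)\,\omega_3\omega\in\gp V$, so $\gp V=V$ by
Proposition \ref{span}.
\end{proof}

\begin{rema}
Propositions \ref{key} and \ref{example} also settle the question for
one module at a time. If $\dim V>1$ and $W_1$ is a weak $V$-module, then
the quasi-intertwining operators of type $\binom{W_3}{W_1\,W_2}$ are
intertwining operators for all $W_2$ and $W_3$ if and only if
$\gp W_1=W_1$. The ``if'' part is Proposition 4.5 of \cite{HLLZ}.
\end{rema}

\begin{thebibliography}{HLLZ}

\bibitem[FHL]{FHL} I.~B. Frenkel, Y.-Z. Huang and J. Lepowsky, On
axiomatic approaches to vertex operator algebras and modules,
\emph{Memoirs Amer. Math. Soc.} \textbf{104}, 1993.

\bibitem[HL1]{HL1} Y.-Z. Huang and J. Lepowsky, A theory of tensor
products for module categories for a vertex operator algebra, I,
\emph{Selecta Math. (N.S.)} \textbf{1} (1995), 699--756.

\bibitem[HL2]{HL3} Y.-Z. Huang and J. Lepowsky, A theory of tensor
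products for module categories for a vertex operator algebra, III,
\emph{J. Pure Appl. Algebra} \textbf{100} (1995), 141--171.

\bibitem[HLLZ]{HLLZ} Y.-Z. Huang, J. Lepowsky, H. Li and L. Zhang, On
the concepts of intertwining operator and tensor product module in
vertex operator algebra theory, \emph{J. Pure Appl. Algebra}
\textbf{204} (2006), 507--535. Statement numbers refer to
arXiv:math/0409364.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex
Operator Algebras and Their Representations}, Progress in Math.,
Vol.~227, Birkh\"auser, Boston, 2003.

\bibitem[Li]{Li} H. Li, An analogue of the Hom functor and a generalized
nuclear democracy theorem, \emph{Duke Math. J.} \textbf{93} (1998),
73--114; arXiv:q-alg/9706012.

\bibitem[Lib]{Lib} J.~I. Liberati, Tensor product of modules over a
vertex algebra, arXiv:1609.07551.

\bibitem[Mi]{Mi} A. Milas, Weak modules and logarithmic intertwining
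operators for vertex operator algebras, \emph{Contemp. Math.}
\textbf{297} (2002), 201--225.

\end{thebibliography}
\end{document}
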